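\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bd}{\mathfrak{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
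\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\ulim}{ulim}

\title[BCM test ideals without the $\Q$-Gorenstein hypothesis]{Big Cohen-Macaulay test ideals and pure extensions without the $\Q$-Gorenstein hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F18, 14B05, 13A35}
\keywords{Multiplier ideals, Big Cohen-Macaulay algebras, Ultraproducts, Pure subrings}

\begin{document}

\begin{abstract}
Let $R$ be a normal local domain essentially of finite type over $\C$ and $\Delta$ an effective $\Q$-Weil divisor on $\Spec R$. We prove that, after an arbitrarily small perturbation, the BCM test ideal of $(R,\Delta)$ defined by Schoutens' big Cohen-Macaulay algebra is the multiplier ideal of de Fernex and Hacon. We assume neither that $K_R+\Delta$ is $\Q$-Cartier nor that the anticanonical algebra is finitely generated. As an application of the proof, for any inclusion $R\subseteq S$ of normal domains essentially of finite type over $\C$, every $R$-linear map $S\to R$ carries multiplier ideals into multiplier ideals, and $\J(S)\cap R\subseteq \J(R)$ if the inclusion is pure. The same holds for adjoint ideals.
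\end{abstract}

\maketitle

\section{Introduction}

To a local domain $R$ essentially of finite type over $\C$, Schoutens \cite{Sch04} attached a big Cohen-Macaulay algebra $\B(R)$, the ultraproduct of the absolute integral closures of approximations $R_p$ of $R$ in characteristic $p$. Every big Cohen-Macaulay algebra has a test ideal, called its BCM test ideal \cite{MS21}, \cite{PR}. Yamaguchi \cite{Yam} identified the BCM test ideal of $\B(R)$ with the multiplier ideal for normal pairs $(R,\Delta)$ such that $K_R+\Delta$ is $\Q$-Cartier. He deduced a comparison of multiplier ideals under pure ring extensions and a characterization of log terminal singularities by purity.

The $\Q$-Cartier hypothesis is a serious restriction here, since pure subrings of regular rings, such as rings of invariants, are often not $\Q$-Gorenstein. Both sides of the comparison exist without it: de Fernex and Hacon \cite{dFH} defined multiplier ideals on all normal varieties. Their ideals have been compared with test ideals in characteristic $p$ for numerically $\Q$-Gorenstein varieties \cite{dFDTT} and when the anticanonical algebra is finitely generated \cite{CEMS}. The purpose of this paper is to treat BCM test ideals of arbitrary normal pairs. Our main result is the following.

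\begin{thm}[Theorem \ref{main}]\label{intro main}
Let $R$ be a normal local domain essentially of finite type over $\C$ and $\Delta$ an effective $\Q$-Weil divisor on $\Spec R$. Let $c\in R$ be a nonzero element vanishing on $\Sing R\cup\Supp\Delta$. Then, for every sufficiently small rational number $\epsilon>0$,
\[
\tau_{\B}(R,\Delta+\epsilon\Div c)=\J(R,\Delta)\widehat{R}.
\]
Here $\tau_{\B}$ is the BCM test ideal with respect to $\B(R)$ and $\J$ is the multiplier ideal of de Fernex and Hacon.
\end{thm}

Small perturbations of this kind go back to \cite{MS18}. The difficult inclusion is $\subseteq$. Let $E$ be the injective hull of the residue field of $(R,\m)$. To show that an element of $E$ dies in $E\otimes_R\B(R)$, one has to kill it modulo $p$ inside a submodule of finite length that \emph{does not depend on $p$}. Information about the big test ideals of the rings $R_p$ does not provide such a submodule. Dually, we have to study $R_p$-linear maps $F_*R_p\to R_p/\m_p^k$ with $k$ fixed, and these need not lift to maps $F_*R_p\to R_p$.

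We regard such a map as an approximate section $f$ of $(1-p)K_{R_p}$. Instead of lifting $f$, we apply the Cartier operator to multiples of a fixed power $f^\ell$. This produces approximate sections of $(1-\ell)K_{R_p}$. That divisor is independent of $p$, so the Artin--Rees lemma in characteristic zero replaces them by true sections. The resulting estimate for $f$ has an error of order $1/\ell$, which the perturbation absorbs. Three known ideas enter here: viewing maps $F_*R\to R$ as anticanonical sections, as in \cite{SS}; the free submodules of $F_*R$ used by Hochster and Huneke \cite[Section 6]{HH} to construct test elements; and the use of the Cartier operator to pass from large multiples of a divisor to bounded ones, as in \cite{Mus}.

Because the submodule is independent of $p$, the relation we obtain can be transported along ring extensions. This gives our second result.

\begin{thm}[Theorem \ref{extension thm}]\label{intro extension}
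Let $R\subseteq S$ be an extension of normal domains essentially of finite type over $\C$, and let $\Delta$ and $\Delta_S$ be effective $\Q$-Weil divisors on $\Spec R$ and $\Spec S$. Suppose that $\Delta_S$ is at least the pullback of $\Delta$ along every prime divisor of $\Spec S$ that dominates a divisor of $\Spec R$. Let $\ba\subseteq R$ be a nonzero ideal and $t\ge0$ a real number.
\begin{enumerate}
\item For every $R$-linear map $\phi:S\to R$, we have
\[
\phi\bigl(\J(S,\Delta_S,(\ba S)^t)\bigr)\subseteq\J(R,\Delta,\ba^t).
\]
\item If $R\to S$ is pure, then $\J(S,\Delta_S,(\ba S)^t)\cap R\subseteq\J(R,\Delta,\ba^t)$.
\item If $R\to S$ is flat, then $\J(S,\Delta_S,(\ba S)^t)\subseteq\J(R,\Delta,\ba^t)S$.
\end{enumerate}
\end{thm}

We prove this more generally for adjoint ideals. Boutot \cite{Bou} showed that rational singularities descend to pure subrings, and Schoutens \cite{Sch05} showed the same for log terminal singularities when both rings are $\Q$-Gorenstein. Descent of klt type was proved for reductive quotients in \cite{BGLM} and in general by Zhuang \cite{Zhu}; it is the case of (2) in which the ideal on $S$ is trivial. For nontrivial ideals, (2) is due to \cite{Yam} when $R$ is $\Q$-Gorenstein. The closest earlier result is \cite[Theorem 1.2]{TY}, where Takagi and Yamaguchi prove versions of (2) and (3) for adjoint ideals. They assume that the anticanonical algebra of $(R,\Delta)$ is finitely generated, and for (2) they make a further $\Q$-Cartier or finite generation assumption. Theorem \ref{extension thm} needs none of these.

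We also obtain a characterization of klt type by ideal closure. It extends, in perturbed form, the characterizations of log terminal singularities in \cite{Sch05} and \cite[Theorem 8.2]{Yam}.

\begin{thm}[Theorem \ref{regularity}]
A normal local domain $R$ essentially of finite type over $\C$ is of klt type if and only if, for every nonzero $c\in R$, there is an integer $r\ge1$ such that the $R$-linear map $R\to\B(R)$ sending $1$ to $c^{1/r}$ is pure.
\end{thm}

In related recent work, Ajit and Apsley \cite{AA} connect klt type with uniform positivity of the $F$-signature under reduction modulo $p$, and they prove Zhuang's theorem by reduction modulo $p$.

The paper is organized as follows. Section 2 collects facts on adjoint ideals and the Cartier operator. Section 3 recalls approximations and defines BCM test ideals of arbitrary pairs. Section 4 contains the estimate described above. We prove Theorem \ref{intro main} in Section 5 and Theorem \ref{intro extension} in Section 6. Section 7 treats $\B$-regularity, and Section 8 records the limits of the method.

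\section{Preliminaries}

For a normal domain $R$ and a Weil divisor $G$ on $\Spec R$, we write $R(G)$ for the module consisting of $0$ and the rational functions $g$ with $\Div g+G\ge0$. A nonzero rational differential form $\sigma$ of top degree over the ground field determines a canonical divisor on every normal birational model. For a prime divisor $Z$ on such a model we put
\[
A_\sigma(\ord_Z)=1+\ord_Z\sigma .
\]
We call the valuations $\ord_Z$ divisorial. If $R$ is local, $E$ denotes the injective hull of its residue field.

\subsection{Multiplier ideals and adjoint ideals}
In this subsection $R$ is a normal domain essentially of finite type over $\C$. Let $\Delta=D+\Gamma$, where $D$ is a reduced divisor, possibly zero, and $\Gamma$ is an effective $\Q$-Weil divisor having no component in common with $D$. Let $\ba$ be a nonzero ideal that does not vanish on any component of $D$.

\begin{defn}[{\cite{dFH}, \cite[Section 2.3]{TY}}]
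If $K_R+\Delta$ is $\Q$-Cartier, take a log resolution $\mu:Y\to\Spec R$ such that $\ba\sO_Y=\sO_Y(-F)$ and the strict transform $D_Y$ of $D$ is smooth. The \emph{adjoint ideal} is
\[
\adj_D(R,\Delta,\ba^t)=H^0\bigl(Y,\sO_Y(K_Y-\lfloor\mu^*(K_R+\Delta)+tF\rfloor+D_Y)\bigr).
\]
In general, $\adj_D(R,\Delta,\ba^t)$ is the sum of the ideals $\adj_D(R,D+\Gamma',\ba^t)$ over all $\Q$-Weil divisors $\Gamma'\ge\Gamma$ that have no component in common with $D$ and make $K_R+D+\Gamma'$ $\Q$-Cartier. For $D=0$ this is the \emph{multiplier ideal} $\J(R,\Delta,\ba^t)$. We say that $R$ is of \emph{klt type} if $\J(R)=R$.
\end{defn}

These ideals commute with localization. Finitely many $\Gamma'$ suffice in the sum. Hence, if $c\neq0$ does not vanish on any component of $D$, then
\begin{equation}\label{right continuity}
\adj_D(R,\Delta+\epsilon\Div c)=\adj_D(R,\Delta)\qquad\text{for }0<\epsilon\ll1.
\end{equation}

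Let $\ell\ge1$ be an integer such that $\ell\Delta$ is integral, and let $K_R=\Div\sigma$. For a divisorial valuation $v$ centered on $\Spec R$, put
\[
a_\ell(v)=A_\sigma(v)-\frac1\ell\,v\bigl(R(-\ell(K_R+\Delta))\bigr).
\]
This number does not depend on $\sigma$. The next lemma lets us work with one valuation at a time, centered at the closed point.

\begin{lem}\label{valuative}
Suppose that $(R,\m)$ is local of dimension $d\ge1$. Let $c\ne0$ vanish on $\Sing R\cup\Sing D\cup\Supp\Gamma$, let $\ell\ge2$ be such that $\ell\Delta$ is integral, and let $\eta>0$ be rational. For a divisorial valuation $v$ centered at $\m$, put
\[
\q_v=\{b\in R\mid v(b)+a_\ell(v)\ge\eta\,v(c)\}.
\]
Then $\Ann_E\adj_D(R,\Delta)\subseteq\sum_v\Ann_E\q_v$.
\end{lem}

\begin{proof}
Put $\bb=R(-\ell(K_R+\Delta))$. Let $\mu:Y\to\Spec R$ be a log resolution of $\Delta$, $K_R$, $\Div c$ and $\bb$ on which $D_Y$ is smooth, and write $\bb\sO_Y=\sO_Y(-F)$. The divisor
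\[
G=\tfrac1\ell F-K_Y+\eta\Div_Yc
\]
has simple normal crossing support. If $A_Y$ denotes the log discrepancy on $Y$, then $\eta v(c)-a_\ell(v)=v(G)-A_Y(v)$. Let $I$ be the ideal of those $b\in R$ with $\ord_Zb\ge\ord_ZG-1$ for all prime divisors $Z$ on $Y$.

We first show that $I\subseteq\adj_D(R,\Delta)$. Let $h$ be a general $\C$-linear combination of generators of $\bb$. By Bertini's theorem, $\Div_Yh=F+M$ with $M$ smooth and transverse to all the divisors above. Put
\[
\Delta'=\tfrac1\ell\Div h-K_R=\Delta+\tfrac1\ell\mu_*M .
\]
Along a prime divisor $Z$ on $Y$, the log discrepancy of $(R,\Delta')$ is $1-1/\ell>0$ if $Z\subseteq M$, and is $a_\ell(\ord_Z)$ otherwise. So $b\in I$ lies in $\adj_D(R,\Delta')$ provided that $\ord_Zb+a_\ell(\ord_Z)>0$ for all $Z\not\subseteq D_Y$. If $\ord_Zc>0$, this follows from the definition of $I$. If $\ord_Zc=0$, then at the center of $Z$ both $R$ and $D$ are regular and $\Gamma=0$, so $a_\ell(\ord_Z)>0$.

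By Matlis duality, it remains to prove that $\bigcap_v\q_v\widehat R\subseteq I\widehat R$. Let $b$ belong to the intersection. By flat base change, membership in $I\widehat R$ can be checked in the rings $\widehat\sO_{Y,y}$ for the closed points $y\in Y$, all of which lie over $\m$. Choose regular parameters $z_1,\dots,z_d$ at $y$ such that $G=\sum_i\gamma_i\Div z_i$ near $y$. By symmetry, we only need to show that $\ord_{z_1}b\ge\gamma_1-1$.

This is immediate if $d=1$. If $d\ge2$, let $v_j$ be the monomial valuation with weights $(j,1,\dots,1)$. It is divisorial and centered at $\m$, it extends to $\widehat\sO_{Y,y}$, and $A_Y(v_j)=j+d-1$. Since $b\in\q_{v_j}\widehat R$, we have
\[
v_j(b)\ge j\gamma_1+\gamma_2+\dots+\gamma_d-(j+d-1).
\]
Dividing by $j$ and letting $j\to\infty$ gives the claim.
\end{proof}

\subsection{Tight closure and the Cartier operator}\label{char p}
In this subsection $R$ is a normal local domain essentially of finite type over $\overline{\F_p}$, with fraction field $K$, and $\Delta=D+\Gamma$ is as above. We write $F^e_*N$ for the $e$-th Frobenius pushforward of a module $N$, so that $a\cdot F^e_*z=F^e_*(a^{p^e}z)$.

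\begin{defn}[{\cite[Definition 2.2, Proposition 2.3]{TY}}]
For an $R$-module $M$, the submodule $0_M^{*_D\Delta}$ consists of those $z\in M$ for which there is a nonzero $a\in R$, not vanishing on any component of $D$, such that
\[
F^e_*a\otimes z=0\quad\text{in}\quad F^e_*R\bigl((p^e-1)D+\lceil p^e\Gamma\rceil\bigr)\otimes_RM
\]
for all $e\gg0$. The \emph{test ideal along $D$} is $\tau_D(R,\Delta)=\bigcap_M\Ann_R0_M^{*_D\Delta}$. We omit $D$ from the notation when it is zero.
\end{defn}

Let $n$ be the transcendence degree of $K$, and let $x_1,\dots,x_n\in R$ be such that $\sigma=dx_1\wedge\dots\wedge dx_n\neq0$. Put $K_R=\Div\sigma$. The Cartier operator on top forms sends $g\sigma$ to $\kappa(g)\sigma$ for an additive map $\kappa:K\to K$ with $\kappa(a^pg)=a\kappa(g)$. On the monomials $x^\alpha$ with $0\le\alpha_i\le p-1$, it takes the value $1$ for $\alpha=\rho:=(p-1,\dots,p-1)$ and $0$ otherwise. We use three standard properties.

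\begin{enumerate}[(C1)]
\item For every Weil divisor $G$, we have $\kappa(R(K_R+pG))\subseteq R(K_R+G)$. Moreover, $f\mapsto\kappa(f\,\cdot\,)$ gives an isomorphism
\[
F_*R((1-p)K_R-G)\cong\Hom_R(F_*R(G),R).
\]
\item Every $g\in K$ satisfies $g=\sum_{0\le\alpha\le\rho}\kappa(gx^{\rho-\alpha})^p\,x^\alpha$.
\item Every divisorial valuation $v$ satisfies
\[
v(\kappa(g))+A_\sigma(v)\ge\bigl(v(g)+A_\sigma(v)\bigr)/p .
\]
\end{enumerate}
Property (C1) is duality for the Frobenius morphism, and (C2) follows from the values of $\kappa$ on monomials. For (C3), compute the Cartier operator in \'etale coordinates $z_1,\dots,z_n$ with $v=\ord_{z_1}$.

\section{Ultraproducts}

\subsection{Approximations}
Fix a non-principal ultrafilter on the set of prime numbers and an isomorphism $\ulim_p\overline{\F_p}\cong\C$. A statement holds \emph{for almost all $p$} if it holds on a member of the ultrafilter. Let $(R,\m)$ be a normal local domain essentially of finite type over $\C$. We denote approximations of $R$, of its fraction field $K$, and of a finitely generated module $M$ by $R_p$, $K_p$ and $M_p$; see \cite{Sch03} and \cite[Section 3]{Yam}. We often omit the subscript on fixed elements and divisors.

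Write $R=T_\p$ with $T$ a normal affine domain. Approximations are obtained from geometric closed fibers of a model of $T$ over a finitely generated $\Z$-algebra \cite[Proposition 5.3]{Yam}. Any property of the general fiber therefore holds for almost all $p$. We shall use the following facts.

\begin{enumerate}[({A}1)]
\item The map $R\to\ulim_pR_p$ is faithfully flat. For a finitely generated $R$-module $M$ and any $R_p$-modules $N_p$, we have $M\otimes_R\ulim_pN_p\cong\ulim_p(M_p\otimes_{R_p}N_p)$. Kernels, images, inverse images, inclusions and lengths of fixed finitely generated modules are preserved for almost all $p$.
\item For a fixed Weil divisor $G$, we have $R(G)_p=R_p(G_p)$ for almost all $p$. The divisor of a fixed function or form is likewise preserved, and so is the injectivity of a local homomorphism of domains.
\item A divisorial valuation $v$ centered at $\m$ has approximations $v_p$ centered at $\m_p$. For fixed $g\in K$, $\sigma$ and $j\ge1$, and for almost all $p$, we have $v_p(g)=v(g)$, $A_\sigma(v_p)=A_\sigma(v)$ and
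\[
\{b\in R\mid v(b)\ge j\}_p=\{b\in R_p\mid v_p(b)\ge j\}.
\]
\item Put $E_k=\Ann_E\m^k$. For almost all $p$, the module $E_{k,p}$ is the injective hull of the residue field over $R_p/\m_p^k$.
\end{enumerate}

Facts (A1) and (A2) are standard. For (A3), take a smooth affine birational extension $T\subseteq T'$ on which $v$ is the order along a smooth prime divisor $(z=0)$. By generic freeness \cite[Lemma 8.1]{HR}, the injection $T/(z^jT'\cap T)\to T'/z^jT'$ remains injective on general fibers. For (A4), note that by (A1) the module $E_{k,p}$ has a simple socle and the same length as $R_p/\m_p^k$.

The one deep result we use is Takagi's comparison theorem.

\begin{thm}[{\cite[Theorem 3.2]{Tak04} for $D=0$, and \cite{Tak08}; see also \cite[Section 1]{TY}}]\label{Takagi}
If $K_R+\Delta$ is $\Q$-Cartier, then $\adj_D(R,\Delta)_p=\tau_{D_p}(R_p,\Delta_p)$ for almost all $p$.
\end{thm}

The cited theorems are stated for reductions modulo $p\gg0$. One passes to approximations by extending the finite ground field and localizing, as in \cite[Proposition 5.5]{Yam}. Our results on multiplier ideals use only the case $D=0$.

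\begin{cor}\label{kills}
Let $\Delta=D+\Gamma$, with $K_R+\Delta$ not necessarily $\Q$-Cartier. Let $M$ be a finitely generated $R$-module and $z\in M$. If $z_p\in0_{M_p}^{*_D\Delta}$ for almost all $p$, then $\adj_D(R,\Delta)z=0$.
\end{cor}

\begin{proof}
The hypothesis is preserved when $\Gamma$ is enlarged, so we may assume that $K_R+\Delta$ is $\Q$-Cartier. For $b\in\adj_D(R,\Delta)$, Theorem \ref{Takagi} gives $b_pz_p=0$ for almost all $p$. Hence $bz=0$ by (A1).
\end{proof}

\subsection{BCM test ideals}
Let $R_p^+$ be an absolute integral closure of $R_p$, so that $\B(R)=\ulim_pR_p^+$. For an effective $\Q$-Weil divisor $\Delta$, let $R_p^+(\Delta_p)$ be the union of the modules $R'(\pi^*\Delta_p)$. Here $\pi:\Spec R'\to\Spec R_p$ runs through the finite normal extensions inside $R_p^+$ on which $\pi^*\Delta_p$ is integral. We put $\B(R,\Delta)=\ulim_pR_p^+(\Delta_p)$, a module containing $\B(R)$.

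\begin{defn}
For an $R$-module $M$, let $0_M^{\B,\Delta}$ be the kernel of the map $M\to\B(R,\Delta)\otimes_RM$ sending $z$ to $1\otimes z$. The \emph{BCM test ideal of $(R,\Delta)$ with respect to $\B(R)$} is
\[
\tau_{\B}(R,\Delta)=\Ann_{\widehat R}0_E^{\B,\Delta}.
\]
\end{defn}

\begin{rem}
For $\Delta=0$ this is the test ideal of the module closure defined by $\B(R)$, in the sense of \cite{PR}. For general $\Delta$ the definition is modeled on \cite[Definition 7.2, Proposition 7.4]{Yam}. If $\Delta=\epsilon\Div c$, then $\B(R,\Delta)=c^{-\epsilon}\B(R)$, so $0_M^{\B,\Delta}$ is the kernel of the map $M\to\B(R)\otimes_RM$ sending $z$ to $c^\epsilon\otimes z$.
\end{rem}

\section{Frobenius maps modulo powers of the maximal ideal}

\begin{setting}\label{setting}
Let $(R,\m)$ be a normal local domain of positive dimension, essentially of finite type over $\C$. Let $n$ be the transcendence degree of its fraction field $K$, and let $\Delta=D+\Gamma$ be as in Section 2. Put
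\[
\Theta_p=(p-1)D_p+\lfloor p\Gamma_p\rfloor,\qquad N_p=F_*R_p(\Theta_p).
\]
Let $N'_p$ be $R_p$-modules with $F_*R_p\subseteq N'_p\subseteq F_*K_p$ that satisfy the following condition.
\begin{itemize}
\item[$(*)$] For every height one prime $P$ of $R$, there is an element $e_0\in R\setminus P$ such that $e_0N_p\subseteq N'_p$ for almost all $p$.
\end{itemize}
\end{setting}

In Sections 5 and 7 we take $N'_p=N_p$. The extra freedom is used in Section 6. We begin by showing that $N_p$ is free in codimension one, uniformly in $p$.

\begin{lem}\label{principal}
Let $P$ be a height one prime of $R$, let $\varpi\in R$ satisfy $\ord_P\varpi=1$, and let $\theta_p$ be the coefficient of $P_p$ in $\Theta_p$. There is an element $e\in R\setminus P$ such that, for almost all $p$,
\[
e^pR_p(\Theta_p)\subseteq\varpi^{-\theta_p}R_p\quad\text{and}\quad e^p\varpi^{-\theta_p}R_p\subseteq R_p(\Theta_p).
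\]
\end{lem}

\begin{proof}
Let $\gamma$ be the coefficient of $P$ in $\Delta$. Choose $e\notin P$ with $\Div e\ge\Delta-\gamma P$ and $\Div e\ge\gamma(\Div\varpi-P)$. Both inclusions follow from (A2) and $0\le\Theta_p\le p\Delta_p$.
\end{proof}

\begin{lem}\label{free}
There are nonzero elements $h_1,\dots,h_s\in R$, not all contained in any one height one prime, with the following property. For almost all $p$ and each $i$, there is a finite free $R_p$-module $L_{i,p}$ such that
\[
h_iN_p\subseteq L_{i,p}\subseteq N_p\cap N'_p .
\]
\end{lem}

\begin{proof}
Since $R$ is Noetherian, it suffices to find such an element outside a given height one prime $P$. Write $R=T_\p$ with $T$ a normal affine domain, and choose a smooth closed point $\xi\in\Spec T$ on the divisor defined by $P$. A general linear projection maps $\Spec T$ finitely and birationally onto a hypersurface in $\mathbb A^{n+1}$, and is an isomorphism over a neighborhood of the image of $\xi$. In general coordinates $y_1,\dots,y_n,w$, the equation $g(y,w)$ of this hypersurface is monic in $w$, and $\delta=\partial g/\partial w\in T$ does not vanish at $\xi$. In particular $\delta\notin P$.

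For almost all $p$, the ring $T_p$ is finite over $A=\overline{\F_p}[y]$, and $K_p$ is generated over $\Frac A$ by the separable element $w$ with minimal polynomial $g$. Then $w$ also generates $K_p^{1/p}$ over $\Frac A^{1/p}$, with the same minimal polynomial. The derivative of the minimal polynomial lies in the conductor, so $\delta T_p^{1/p}\subseteq A^{1/p}[w]$. Consequently
\[
\delta F_*R_p\subseteq\bigoplus_{0\le\alpha_i\le p-1}R_p\cdot F_*y^\alpha\subseteq F_*R_p .
\]
Take $\varpi$ and $e$ as in Lemma \ref{principal}, and $e_0$ as in $(*)$. Let $L$ be the free module with basis $F_*(\varpi^{-\theta_p}y^\alpha)$. Then $\delta eN_p\subseteq L$ and $eL\subseteq N_p$. The element $e_0e^2\delta$ and the free module $e_0eL$ are as required.
\end{proof}

For $x=(x_1,\dots,x_n)\in R^n$ with $dx=dx_1\wedge\dots\wedge dx_n\ne0$, the divisor $\Div(dx)$ is effective. We put
\[
\bd=\sum_xR(-\Div(dx))\subseteq R .
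\]
At every regular point, some $dx$ generates the canonical module. Hence $V(\bd)\subseteq\Sing R$.

\begin{prop}\label{estimate}
In Setting \ref{setting}, fix a nonzero $c\in R$, a rational number $\epsilon>0$, an integer $\ell\ge1$ such that $\ell\Delta$ is integral, and a divisorial valuation $v$ centered at $\m$. For each sufficiently large $k$, the following holds for almost all $p$. If $\phi:N'_p\to R_p/\m_p^k$ is $R_p$-linear and $b\in R_p$ represents $\phi(F_*c^{\lfloor\epsilon p\rfloor})$, then
\[
v_p(b)+a_\ell(v)\ge\epsilon\,v(c)-\frac{v(\bd)}{\ell}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: choices in characteristic zero.}
Choose $\sigma=dx$ such that $K_R=\Div\sigma$ satisfies $v(R(-K_R))=v(\bd)$. Put
\[
G=-\ell(K_R+\Delta),\qquad\Omega=R(K_R+G),\qquad\beta=\frac{v(\Omega)}{\ell}+\epsilon\,v(c)-A_\sigma(v).
\]
Since $R(-K_R)\Omega\subseteq R(G)$, we have $\beta\ge-a_\ell(v)+\epsilon v(c)-v(\bd)/\ell$. It therefore suffices to prove that $v_p(b)\ge\beta$.

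Choose a nonzero $r_0\in R$ with $\Div r_0\ge(\ell-1)K_R+\ell\lceil\Delta\rceil$. Take $h_1,\dots,h_s$ as in Lemma \ref{free}, and consider the $R$-linear map
\[
\Psi:\Omega^{\oplus s}\to\Omega^{\oplus s},\qquad(g_j)_j\mapsto\bigl((h_1h_j)^\ell g_1-h_1^{2\ell}g_j\bigr)_j .
\]
If $(g_j)_j\in\Ker\Psi$, then $g=g_1/h_1^\ell$ satisfies $h_j^\ell g\in\Omega$ for all $j$. No height one prime contains all the $h_j$ and $\Omega$ is divisorial, so $g\in\Omega$. Thus $g_1\in h_1^\ell\Omega$.

Fix $k'$ with $k'v(\m)\ge\ell v(h_1)$. By the Artin--Rees lemma, all sufficiently large $k$ satisfy
\[
\Psi^{-1}(\m^k\Omega^{\oplus s})\subseteq\Ker\Psi+\m^{k'}\Omega^{\oplus s}.
\]
Fix such a $k$ with $k\,v(\m)\ge v(h_1)+\beta$. By (A1)--(A3), for almost all $p$ and all $(g_j)_j\in\Omega_p^{\oplus s}$,
\begin{equation}\label{AR}
\Psi_p((g_j)_j)\in\m_p^k\Omega_p^{\oplus s}\quad\Longrightarrow\quad v_p(g_1)\ge\ell\,v(h_1)+v(\Omega).
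\end{equation}

\emph{Step 2: anticanonical sections attached to $\phi$.}
Since $L_{j,p}$ is free, the restriction of $\phi$ to it lifts to a map $\lambda_j:L_{j,p}\to R_p$. Define $\phi_j:N_p\to R_p$ by $\phi_j(z)=\lambda_j(h_jz)$. Then $\phi_j(z)$ represents $\phi(h_jz)$, so
\[
\psi_j=h_j\phi_1-h_1\phi_j
\]
maps $N_p$ into $\m_p^k$. Its restriction to the free module $L_{1,p}$ therefore lies in $\m_p^k\Hom(L_{1,p},R_p)$. Composing with $h_1:N_p\to L_{1,p}$, we get
\[
h_1\psi_j\in\m_p^k\Hom(N_p,R_p).
\]
Let $\kappa$ be the Cartier operator associated with $\sigma$, and put $H=R_p((1-p)K_R-\Theta_p)$. By (C1), we can write $\phi_j=\kappa(f_j\,\cdot\,)$ with $f_j\in H$, and the last relation becomes
\[
(h_1h_j)^pf_1-h_1^{2p}f_j\in(\m_p^k)^{[p]}H .
\]
Both terms on the left lie in $H$. Factoring the difference of their $\ell$-th powers gives
\begin{equation}\label{powers}
(h_1h_j)^{\ell p}f_1^\ell-h_1^{2\ell p}f_j^\ell\in(\m_p^k)^{[p]}H^\ell .
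\end{equation}

\emph{Step 3: return to the fixed module $\Omega$.}
Since $p\Delta_p-\Theta_p\le\lceil\Delta_p\rceil$, the choice of $r_0$ gives $r_0H^\ell\subseteq R_p(K_R+pG)$. Hence $\kappa(r_0H^\ell)\subseteq\Omega_p$ by (C1). Let $x^\alpha$ be any monomial and put $g_j=\kappa(r_0x^\alpha f_j^\ell)\in\Omega_p$. Multiplying \eqref{powers} by $r_0x^\alpha$ and applying $\kappa$, we obtain
\[
(h_1h_j)^\ell g_1-h_1^{2\ell}g_j\in\m_p^k\Omega_p\qquad\text{for all }j.
\]
By \eqref{AR}, it follows that $v_p(\kappa(r_0x^\alpha f_1^\ell))\ge\ell v(h_1)+v(\Omega)$ for every $\alpha$. As $v_p(x_i)\ge0$, property (C2) yields
\[
v_p(r_0f_1^\ell)\ge p\bigl(\ell\,v(h_1)+v(\Omega)\bigr),
\]
that is,
\begin{equation}\label{f bound}
\frac{v_p(f_1)}{p}\ge v(h_1)+\frac{v(\Omega)}{\ell}-\frac{v(r_0)}{\ell p}.
\end{equation}

\emph{Step 4: conclusion.}
By (C3) and \eqref{f bound}, there is a constant $C\ge0$, independent of $p$ and $\phi$, such that
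\[
v_p\bigl(\kappa(f_1c^{\lfloor\epsilon p\rfloor})\bigr)\ge v(h_1)+\beta-\frac Cp .
\]
The element $\kappa(f_1c^{\lfloor\epsilon p\rfloor})=\phi_1(F_*c^{\lfloor\epsilon p\rfloor})$ is congruent to $h_1b$ modulo $\m_p^k$. By the choice of $k$, we conclude that $v_p(b)\ge\beta-C/p$. Since $v_p$ takes integer values, $v_p(b)\ge\beta$ once $p$ is large.
\end{proof}

\begin{thm}\label{key}
In Setting \ref{setting}, let $c\neq0$ vanish on $\Sing R\cup\Sing D\cup\Supp\Gamma$ and let $\epsilon>0$ be rational. Let $u\in E$ be annihilated by $\adj_D(R,\Delta)$. Then there is an integer $k$ such that $u\in E_k$ and, for almost all $p$,
\[
F_*c^{\lfloor\epsilon p\rfloor}\otimes u_p=0\quad\text{in}\quad N'_p\otimes_{R_p}E_{k,p}.
\]
\end{thm}

\begin{proof}
Choose $j\ge1$ with $c^j\in\bd$, and then $\ell\ge2$ such that $\ell\Delta$ is integral and $\eta=\epsilon-j/\ell$ is positive. By Lemma \ref{valuative}, $u$ is a finite sum of elements, each annihilated by some $\q_v$. The conclusion is preserved when $k$ increases, so we may assume that $\q_vu=0$ for a single $v$.

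Take $k$ so large that $u\in E_k$ and Proposition \ref{estimate} applies. We have $v(\bd)\le jv(c)$. So, by that proposition and (A3), for almost all $p$ every $R_p$-linear map $\phi:N'_p\to R_p/\m_p^k$ sends $F_*c^{\lfloor\epsilon p\rfloor}$ into the image of $(\q_v)_p$. In particular,
\[
\phi(F_*c^{\lfloor\epsilon p\rfloor})\,u_p=0 .
\]
By (A4), $E_{k,p}$ is an injective cogenerator over $R_p/\m_p^k$, and
\[
\Hom(N'_p\otimes E_{k,p},E_{k,p})=\Hom(N'_p,R_p/\m_p^k).
\]
Thus $F_*c^{\lfloor\epsilon p\rfloor}\otimes u_p$ is killed by every map to $E_{k,p}$, and so it is zero.
\end{proof}

\section{BCM test ideals of arbitrary normal pairs}

In this section $(R,\m)$ is a normal local domain essentially of finite type over $\C$, $\Delta$ is an effective $\Q$-Weil divisor, and $D=0$.

\begin{prop}\label{easy}
For every $R$-module $M$, we have $\J(R,\Delta)\cdot0_M^{\B,\Delta}=0$. In particular, $\J(R,\Delta)\widehat R\subseteq\tau_{\B}(R,\Delta)$.
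\end{prop}

\begin{proof}
Let $z\in0_M^{\B,\Delta}$. Tensor products commute with direct limits, so we may assume that $M$ is finitely generated. By (A1), for almost all $p$ there is a finite normal extension $R'$ of $R_p$ such that $1\otimes z_p=0$ in $R'(\pi^*\Delta_p)\otimes M_p$.

Choose an $R_p$-linear map $\lambda:R'\to R_p$ with $\lambda(1)\ne0$, and extend it $K_p$-linearly. Checking at height one primes shows that $\lambda$ maps $R'(p^e\pi^*\Delta_p)$ into $R_p(\lceil p^e\Delta_p\rceil)$. Hence $y\mapsto F^e_*\lambda(y^{p^e})$ is an $R_p$-linear map
\[
R'(\pi^*\Delta_p)\to F^e_*R_p(\lceil p^e\Delta_p\rceil)
\]
that sends $1$ to $F^e_*\lambda(1)$. Therefore $z_p\in0_{M_p}^{*\Delta}$ for almost all $p$, and Corollary \ref{kills} applies.
\end{proof}

\begin{thm}\label{main}
Let $c\in R$ be a nonzero element vanishing on $\Sing R\cup\Supp\Delta$. For every rational number $\epsilon>0$, we have
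\[
\J(R,\Delta+\epsilon\Div c)\widehat R\subseteq\tau_{\B}(R,\Delta+\epsilon\Div c)\subseteq\J(R,\Delta)\widehat R .
\]
Both inclusions are equalities when $\epsilon$ is sufficiently small.
\end{thm}

\begin{proof}
The first inclusion is Proposition \ref{easy}. For the second we may assume that $\dim R>0$. Let $u\in E$ be annihilated by $\J(R,\Delta)$. The $R_p$-linear map
\[
F_*R_p(\lfloor p\Delta_p\rfloor)\to R_p^+(\Delta_p+\epsilon\Div c),\qquad F_*y\mapsto\bigl(y/c^{\lfloor\epsilon p\rfloor}\bigr)^{1/p},
\]
sends $F_*c^{\lfloor\epsilon p\rfloor}$ to $1$. By Theorem \ref{key} with $N'_p=N_p$, there is an integer $k$ such that $1\otimes u_p=0$ in $R_p^+(\Delta_p+\epsilon\Div c)\otimes E_{k,p}$ for almost all $p$. By (A1), $1\otimes u=0$ in $\B(R,\Delta+\epsilon\Div c)\otimes_RE_k$. Hence
\[
\Ann_E\J(R,\Delta)\subseteq0_E^{\B,\Delta+\epsilon\Div c}.
\]
Taking annihilators in $\widehat R$ gives the second inclusion. The last assertion follows from \eqref{right continuity}.
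\end{proof}

\begin{rem}
For $0<\epsilon\ll1$, the ideal $\tau_{\B}(R,\Delta+\epsilon\Div c)$ is therefore extended from $R$ and does not depend on the ultrafilter. The corresponding ideal of $R$ commutes with localization.
\end{rem}

\section{Ring extensions and applications}

\begin{setting}\label{setting extension}
Let $R\subseteq S$ be an extension of normal domains essentially of finite type over $\C$. Let $\Delta=D+\Gamma$ and $\Delta_S=D_S+\Gamma_S$ be divisors on $\Spec R$ and $\Spec S$ as in Section 2. We assume the following.
\begin{enumerate}[(a)]
\item Every component of $D_S$ dominates a component of $D$.
\item If $Q$ is a height one prime of $S$ and $P=Q\cap R$ has height one, then
\[
\ord_Q\Delta_S\ge e(Q/P)\ord_P\Delta,
\]
where $e(Q/P)$ is the ramification index.
\end{enumerate}
\end{setting}

No lower bound on $\Delta_S$ is required along divisors whose image has codimension at least two.

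\begin{prop}\label{persistence}
In Setting \ref{setting extension}, suppose that $(R,\m)$ is local. If $u\in E$ is annihilated by $\adj_D(R,\Delta)$ and $y\in\adj_{D_S}(S,\Delta_S)$, then $y\otimes u=0$ in $S\otimes_RE$.
\end{prop}

\begin{proof}
If $R$ is a field, then $u=0$. So assume that $\dim R>0$. The assertion can be checked at each prime $\n$ of $S$, and $S_\n\otimes_RE=0$ unless $\n$ lies over $\m$. We may therefore assume that $R\to S$ is a local homomorphism.

By prime avoidance, there is a nonzero $c\in R$ that vanishes on $\Sing R\cup\Sing D\cup\Supp\Gamma$ but on no component of $D$. By (a), it vanishes on no component of $D_S$. Using \eqref{right continuity}, choose a rational $\epsilon>0$ with $y\in\adj_{D_S}(S,\Delta_S+\epsilon\Div c)$. Put
\[
\Xi_p=(p-1)D_{S,p}+\lfloor p\Gamma_{S,p}\rfloor,\qquad N'_p=F_*\bigl(K_p\cap S_p(\Xi_p)\bigr).
\]

We verify condition $(*)$ of Setting \ref{setting}. Let $P$, $\varpi$, $\theta_p$ and $e$ be as in Lemma \ref{principal}, and let $Q$ be one of the finitely many height one primes of $S$ containing $\varpi$. Suppose first that $Q\cap R=P$. We claim that $\theta_p\ord_Q\varpi\le\ord_{Q_p}\Xi_p$. If $Q$ is a component of $D_S$, then (a) and (b) force $e(Q/P)=1$, and both sides equal $p-1$. Otherwise the left side is an integer that is at most $p\ord_Q\Gamma_S$, by (b). This proves the claim.

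If $Q\cap R\neq P$, then the nonzero prime $Q\cap R$ is not contained in $P$. Hence there is an element $e'\in R\setminus P$ with $\ord_Qe'\ge(\ord_P\Delta)(\ord_Q\varpi)$ for all such $Q$. It follows that $e'^{\,p}\varpi^{-\theta_p}\in S_p(\Xi_p)$ for almost all $p$. So $ee'N_p\subseteq N'_p$, which proves $(*)$.

Let $k$ be given by Theorem \ref{key}, and put $M=S\otimes_RE_k$ and $z=1\otimes u\in M$. For almost all $p$ we have
\[
F_*c^{\lfloor\epsilon p\rfloor}\otimes z_p=0\quad\text{in}\quad F_*S_p(\Xi_p)\otimes_{S_p}M_p .
\]
For $i\ge1$, the rule $F_*g\mapsto F^i_*\bigl((g/c^{\lfloor\epsilon p\rfloor})^{p^{i-1}}\bigr)$ defines an $S_p$-linear map
\[
F_*S_p(\Xi_p)\to F^i_*S_p\bigl((p^i-1)D_S+\lceil p^i(\Gamma_S+\epsilon\Div c)\rceil\bigr)
\]
that sends $F_*c^{\lfloor\epsilon p\rfloor}$ to $F^i_*1$. Hence $z_p\in0_{M_p}^{*_{D_S}(\Delta_S+\epsilon\Div c)}$ for almost all $p$. Corollary \ref{kills}, applied to $S$, gives $yz=0$ in $M$. Therefore $y\otimes u=0$ in $S\otimes_RE$.
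\end{proof}

\begin{thm}\label{extension thm}
In Setting \ref{setting extension}, let $\ba\subseteq R$ be a nonzero ideal that does not vanish on any component of $D$, and let $t\ge0$ be a real number. Put
\[
J_R=\adj_D(R,\Delta,\ba^t),\qquad J_S=\adj_{D_S}(S,\Delta_S,(\ba S)^t).
\]
\begin{enumerate}
\item $\phi(J_S)\subseteq J_R$ for every $R$-linear map $\phi:S\to R$.
\item If $R\to S$ is pure, then $J_S\cap R\subseteq J_R$.
\item If $R\to S$ is flat, then $J_S\subseteq J_RS$.
\end{enumerate}
\end{thm}

\begin{proof}
All three assertions are local on $R$, so let $(R,\m)$ be local. We claim that
\begin{equation}\label{tensor zero}
y\otimes u=0\ \text{ in }S\otimes_RE\qquad\text{for all }y\in J_S\text{ and }u\in\Ann_EJ_R .
\end{equation}
Enlarging $\Gamma_S$ preserves Setting \ref{setting extension}. Since \eqref{tensor zero} is additive in $y$, we may thus assume for its proof that $K_S+\Delta_S$ is $\Q$-Cartier. Increasing $t$ slightly does not change $J_S$ and does not enlarge $J_R$, so we may also assume that $t$ is rational.

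Let $g$ be a product of $r>t$ general $\C$-linear combinations of generators of $\ba$. Bertini's theorem on a log resolution gives $J_S=\adj_{D_S}(S,\Delta_S+\frac tr\Div g)$. Since $g\in\ba^r$, we have $\adj_D(R,\Delta+\frac tr\Div g)\subseteq J_R$. Now \eqref{tensor zero} follows from Proposition \ref{persistence}.

Recall that $\Ann_R\Ann_EJ_R=J_R$. For (1), apply $\phi\otimes\mathrm{id}_E$ to \eqref{tensor zero} to get $\phi(y)u=0$ for all $u\in\Ann_EJ_R$. For (2), let $y\in J_S\cap R$. Then $1\otimes yu=0$, so $yu=0$ because $E\to S\otimes_RE$ is injective.

For (3), localize at a prime of $S$ and at its contraction, so that $R\to S$ is local. Fix $k\ge1$, and let $u_1,\dots,u_m$ generate $\Ann_E(J_R+\m^k)$. They define an injection $R/(J_R+\m^k)\to E^{\oplus m}$, which stays injective after tensoring with $S$. By \eqref{tensor zero}, we get $J_S\subseteq(J_R+\m^k)S$. As $k$ is arbitrary, Krull's intersection theorem gives $J_S\subseteq J_RS$.
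\end{proof}

Theorem \ref{intro extension} is the case $D=0$, $D_S=0$. When $J_S=S$, part (2) recovers the descent of klt type \cite{Zhu} and of plt type \cite{TY}. Part (1) applies in particular to Reynolds operators and to ring retractions.

\begin{cor}
Let $S$ be a normal domain of finite type over $\C$ with an action of a reductive group $G$. For every nonzero ideal $\ba\subseteq S^G$ and every $t\ge0$, the Reynolds operator maps $\J(S,(\ba S)^t)$ into $\J(S^G,\ba^t)$. In particular,
\[
\J(S,(\ba S)^t)\cap S^G\subseteq\J(S^G,\ba^t).
\]
\end{cor}

\section{$\B$-regularity}

Schoutens \cite{Sch04} calls $R$ weakly $\B$-regular if every ideal of $R$ is contracted from $\B(R)$. We show that the perturbed form of this condition characterizes klt type.

\begin{thm}\label{regularity}
For a normal local domain $(R,\m)$ essentially of finite type over $\C$, the following are equivalent.
\begin{enumerate}
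\item $R$ is of klt type.
\item For every nonzero $c\in R$, there is an integer $r\ge1$ such that the $R$-linear map $R\to\B(R)$ sending $1$ to $c^{1/r}$ is pure.
\item There are a nonzero $c\in R$ vanishing on $\Sing R$ and an integer $r\ge1$ such that $(I\B(R):_Rc^{1/r})=I$ for every ideal $I\subseteq R$.
\item There are a nonzero $c\in R$ vanishing on $\Sing R$ and an integer $r\ge1$ such that, for every $\m$-primary ideal $I$ and every $a\in R\setminus I$,
\[
c_p^{\lfloor p/r\rfloor}a_p^p\notin I_p^{[p]}\qquad\text{for almost all }p.
\]
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, then $\J(R,\frac1r\Div c)=R$ for large $r$ by \eqref{right continuity}, and Proposition \ref{easy} gives (2). Tensoring with $R/I$ shows that (2) implies (3). If $c_p^{\lfloor p/r\rfloor}a_p^p\in I_p^{[p]}$ for almost all $p$, then taking $p$-th roots gives $c^{1/r}a\in I\B(R)$. So (3) implies (4).

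Suppose that (1) fails, and let $c\ne0$ vanish on $\Sing R$ and $r\ge1$ be arbitrary. A socle generator $u\in E$ is annihilated by $\J(R)$. By Theorem \ref{key}, there is an integer $k$ such that $F_*c^{\lfloor p/r\rfloor}\otimes u_p=0$ in $F_*R_p\otimes E_{k,p}$ for almost all $p$. A reduced excellent local ring has irreducible $\m$-primary ideals inside every power of $\m$ \cite{Hoc}. Choose such an ideal $I\subseteq\m^k$. Then $E_k\subseteq\Ann_EI\cong R/I$. If $a\in R\setminus I$ represents the image of $u$, then $c_p^{\lfloor p/r\rfloor}a_p^p\in I_p^{[p]}$ for almost all $p$. Hence (4) fails.
\end{proof}

In (4) the set of primes may depend on $I$ and $a$, and only the first Frobenius power occurs. No splitting of Frobenius is assumed for any $p$.

\section{Further remarks}

The perturbation is part of Theorems \ref{main} and \ref{regularity}. The integer $k$ in Theorem \ref{key} depends on $\epsilon$ through $\ell$, so the proof does not allow $\epsilon=0$. For the unperturbed ideal we prove only the inclusion $\J(R,\Delta)\widehat R\subseteq\tau_{\B}(R,\Delta)$. In particular, we do not show that weak $\B$-regularity alone implies klt type, and we do not settle the related question of Schwede and Smith \cite{SS} on varieties of globally $F$-regular type. No perturbation remains in Theorem \ref{extension thm}, because there $\epsilon$ is chosen after $S$.

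\begin{thebibliography}{dFDTT}

\bibitem[AA]{AA} R.~Ajit and D.~Apsley, Uniform positivity of the $F$-signature and pure descent of klt singularities, arXiv:2611.26163.

\bibitem[Bou]{Bou} J.-F.~Boutot, Singularit\'es rationnelles et quotients par les groupes r\'eductifs, Invent. Math. \textbf{88} (1987).

\bibitem[BGLM]{BGLM} L.~Braun, D.~Greb, K.~Langlois and J.~Moraga, Reductive quotients of klt singularities, Invent. Math. \textbf{237} (2024).

\bibitem[CEMS]{CEMS} A.~Chiecchio, F.~Enescu, L.~E.~Miller and K.~Schwede, Test ideals in rings with finitely generated anti-canonical algebras, J. Inst. Math. Jussieu \textbf{17} (2018).

\bibitem[dFDTT]{dFDTT} T.~de Fernex, R.~Docampo, S.~Takagi and K.~Tucker, Comparing multiplier ideals to test ideals on numerically $\Q$-Gorenstein varieties, Bull. Lond. Math. Soc. \textbf{47} (2015).

\bibitem[dFH]{dFH} T.~de Fernex and C.~D.~Hacon, Singularities on normal varieties, Compos. Math. \textbf{145} (2009).

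\bibitem[Hoc]{Hoc} M.~Hochster, Cyclic purity versus purity in excellent Noetherian rings, Trans. Amer. Math. Soc. \textbf{231} (1977).

\bibitem[HH]{HH} M.~Hochster and C.~Huneke, Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[HR]{HR} M.~Hochster and J.~L.~Roberts, Rings of invariants of reductive groups acting on regular rings are Cohen-Macaulay, Adv. Math. \textbf{13} (1974).

\bibitem[MS18]{MS18} L.~Ma and K.~Schwede, Perfectoid multiplier/test ideals in regular rings and bounds on symbolic powers, Invent. Math. \textbf{214} (2018).

\bibitem[MS21]{MS21} L.~Ma and K.~Schwede, Singularities in mixed characteristic via perfectoid big Cohen-Macaulay algebras, Duke Math. J. \textbf{170} (2021).

\bibitem[Mus]{Mus} M.~Musta\c{t}\u{a}, The non-nef locus in positive characteristic, in: A celebration of algebraic geometry, Clay Math. Proc. \textbf{18} (2013).

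\bibitem[PR]{PR} F.~P\'erez and Rebecca~R.G., Characteristic-free test ideals, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021).

\bibitem[Sch03]{Sch03} H.~Schoutens, Non-standard tight closure for affine $\C$-algebras, Manuscripta Math. \textbf{111} (2003).

\bibitem[Sch04]{Sch04} H.~Schoutens, Canonical big Cohen-Macaulay algebras and rational singularities, Illinois J. Math. \textbf{48} (2004).

\bibitem[Sch05]{Sch05} H.~Schoutens, Log-terminal singularities and vanishing theorems via non-standard tight closure, J. Algebraic Geom. \textbf{14} (2005).

\bibitem[SS]{SS} K.~Schwede and K.~E.~Smith, Globally $F$-regular and log Fano varieties, Adv. Math. \textbf{224} (2010).

\bibitem[Tak04]{Tak04} S.~Takagi, An interpretation of multiplier ideals via tight closure, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[Tak08]{Tak08} S.~Takagi, A characteristic $p$ analogue of plt singularities and adjoint ideals, Math. Z. \textbf{259} (2008).

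\bibitem[TY]{TY} S.~Takagi and T.~Yamaguchi, On the behavior of adjoint ideals under pure morphisms, arXiv:2312.17537.

\bibitem[Yam]{Yam} T.~Yamaguchi, Big Cohen-Macaulay test ideals in equal characteristic zero via ultraproducts, arXiv preprint, July 2022.

\bibitem[Zhu]{Zhu} Z.~Zhuang, Direct summands of klt singularities, Invent. Math. \textbf{237} (2024).

\end{thebibliography}

\end{document}
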